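# Sharp minimax risk of efficient estimators under an arbitrary sparsity structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much a prescribed sparsity structure is worth to an estimator of limited computational power. To every family of supports of size at most $k$ in dimension $p$, and every integer $D$, we attach the value $\Lambda_D$ of a linear program. In the Gaussian sequence model with $k,D=p^{o(1)}$, we construct an estimator with risk at most $2\Lambda_D+o(k\log p)$. It runs in time $p^{O(D)}$ after a preprocessing step that does not use the data. This risk is optimal, constant included, in two senses. No estimator of coordinate degree $D$ improves on it, and its limit as $D\to\infty$ is the minimax risk of polynomial-size circuits of bounded depth. No conjecture is assumed. For regression we attain the rate $k+\Lambda_D$, for every $k$, under normalization and a restricted eigenvalue condition. As an application, adding a second grouping to double sparsity lowers the minimax risk by an unbounded factor, but gives no first-order gain to either class of estimators.

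*Key words:* structured sparsity, double sparsity, sharp minimaxity, computational lower bounds, restricted eigenvalue condition.

## 1 Introduction

Sparsity reduces the cost of estimating a $p$-dimensional Gaussian mean from $p$ to about $2k\log(p/k)$, where $k$ is the number of nonzero entries [7]. Further knowledge of the support reduces the logarithmic factor. Group sparsity is the classical example [21]. Under double sparsity, the active groups are themselves sparse. For this model, Cai, Zhang and Zhou [6] proved a minimax lower bound and nearly attained it. Li, Zhang and Yin [20], building on [4], attained it by sparse group Lasso and Slope, assuming only normalization and restricted eigenvalue (RE) conditions. They proposed extending the theory to other simultaneous structures.

The general problem concerns an arbitrary family $\mathcal F$ of supports. Exhaustive least squares has risk $O(k+\log|\mathcal F|)$ [5], but is rarely computable. Efficient methods are known when $\mathcal F$ has a tractable projection [3, 12], a submodular description [2], or a suitable block code [14]. These conditions are sufficient, and they do not say what the best efficient method achieves. Negative results in this literature concern particular methods, such as sums of norms [23], or particular models, such as submatrices [22, 25].

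General families have been studied in combinatorial testing [1] and for planted subsets. The closest work is that of Lee, Pernice, Rajaraman and Zadik [18]. They use Talagrand's duality between fractional covers and spread measures [26] to describe minimax recovery of a planted set in Bernoulli noise, without computational constraints. Computational questions for copies of an arbitrary planted graph are treated in [8, 15, 28]. Circuit lower bounds for hidden subsets are derived from sharp thresholds in [9].

We ask for the risk of efficient estimation for *every* family $\mathcal F$, with arbitrary signal amplitudes and with the exact constant. The answer depends only on what the family reveals about small sets of coordinates.

### 1.1 Our contributions

- We define a complexity $\Lambda_D(\mathcal F)$ by a linear program. A dual solution yields an estimator with running time $p^{O(D)}$ and risk about $2\Lambda_D$ (Theorem 1).
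- A primal solution yields a least favorable prior. For $k=p^{o(1)}$ it gives a matching lower bound for estimators of coordinate degree $D$ (Theorem 2). It also gives the exact minimax constant of bounded-depth circuits (Theorem 3).
- We extend the RE theory of [4, 20] to all families, with rate $k+\Lambda_D$ and no restricted isometry assumption (Theorem 4).
- We compute $\Lambda_D$ for double sparsity, and show that one further grouping creates an unbounded statistical–computational gap for both classes (Corollaries 2 and 3).

## 2 Statement of the problem

### 2.1 Model description

Let $\mathcal F$ be a nonempty family of subsets of $[p]=\{1,\dots,p\}$, each of size at most $k$, where $1\le k\le p$ and $p\ge3$. Put
$$\Theta(\mathcal F)=\{\beta\in\mathbb R^p:\ \operatorname{supp}\beta\subseteq S\text{ for some }S\in\mathcal F\}.$$
Outside Section 5 we observe $y=\beta+\xi$ with $\xi\sim\mathcal N(0,I_p)$, and we write
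$$\operatorname{Risk}(\hat\beta)=\sup_{\beta\in\Theta(\mathcal F)}\mathbf E\|\hat\beta-\beta\|_2^2 .$$
We consider two models of restricted computation.

**Definition 1.** An estimator has *coordinate degree at most $D$* if $\hat\beta(y)=\sum_{|A|\le D}f_A(y_A)$ for some measurable $\mathbb R^p$-valued maps $f_A$.

This class contains all polynomials of degree $D$ in arbitrary transformations of single coordinates. It is a standard proxy for running time $p^{O(D)}$ [13, 16].

**Definition 2.** A randomized estimator belongs to $\mathcal C(c)$ if, for each value of its internal randomness, the set $\{i:|\hat\beta_i|\ge1\}$ is output by a Boolean circuit of depth at most $c$ and size at most $p^c$. The inputs are indicators $\mathbf 1\{y_i\in E\}$ of arbitrary Borel sets. The gates are NOT and unbounded fan-in AND and OR. Size counts inputs, gates and wires.

Definition 2 restricts only the selection step. The reported values may be computed in any way.

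### 2.2 Notation and preliminaries

The letter $C$ denotes absolute constants, and $L=\lceil2\log p\rceil$. The restriction of a vector $v$ to a set $A$ is $v_A$, padded with zeros when needed. For a nonnegative vector $a$, put $|a|=\sum_ia_i$.

Let $\mathcal W=\Theta(\mathcal F)\cap\{0,\dots,L\}^p$. The entry $w_i$ of $w\in\mathcal W$ represents an amplitude $\sqrt{2w_i}$. A *pattern* is a vector $a\in\{0,\dots,L\}^p$ with $1\le\|a\|_0\le D$. There are at most $(pL)^D$ patterns. We write $a\preceq w$ if $w_i=a_i$ for all $i\in\operatorname{supp}a$.

**Definition 3.** The *degree-$D$ complexity* of $\mathcal F$ is
$$\Lambda_D=\max\Big\{\mathbf E_\pi|w|:\ \pi\text{ a law on }\mathcal W,\ \ \pi(a\preceq w)\le e^{-|a|}\text{ for every pattern }a\Big\}.\tag{1}$$

The constraint says, roughly, that each pattern is no more likely in the signal than in pure noise. The point mass at zero is feasible, $\Lambda_D\le kL$, and $\Lambda_D$ is nonincreasing in $D$.

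Call $(\tau,\lambda)$ a *certificate* if $\lambda_a\ge0$ for all patterns $a$ and
$$|w|\le\tau+\sum_{a\preceq w}\lambda_a\qquad\text{for all }w\in\mathcal W.\tag{2}$$
Its *value* is $\tau+\sum_a\lambda_ae^{-|a|}$. Taking $w=0$ shows that $\tau\ge0$. By linear programming duality, the least value of a certificate is $\Lambda_D$.

**Lemma 1.** (i) Let $S$ be a random member of $\mathcal F$ with $|S|=k$. Suppose that $t\ge0$ and $\mathbf P(A\subseteq S)\le e^{-t|A|}$ whenever $|A|\le D$. Then $\Lambda_D\ge k\lfloor t\rfloor$.

(ii) Let $\mathcal G$ be a family of sets of size at most $D$, and let $\ell\le|\mathcal G|$. Suppose that, for each $S\in\mathcal F$, some subfamily of at most $\ell$ sets covers every element of $S$ at least $r$ times. Then for each $\eta\in(0,1)$ there is an explicit certificate of value at most
$$\frac{\ell}{(1-\eta)r}\Big(\log\frac{e|\mathcal G|}{\ell}+D\log(1+1/\eta)\Big).$$
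It has $\lambda_a=0$ unless $\operatorname{supp}a$ lies in a member of $\mathcal G$.

Section 3 constructs the estimator and Section 4 gives the lower bounds. Section 5 treats regression, Section 6 gives applications, and Section 7 discusses limitations. The proofs are in the appendix.

## 3 Main results for the pattern selector

Fix a certificate and an integer $R\ge1$. Set
$$Q=e^{2DL/R},\qquad \delta=\frac1{DRQL^2},\qquad h=\sqrt{2\log(1/\delta)}.$$
For each pattern $a$, and also for $a=0$, define the rate
$$\rho_a=\sum_{\text{patterns }a'\succeq a}\lambda_{a'}\,e^{-(|a'|-|a|)}.$$
These quantities do not depend on the data. Given $y$, compute the levels
$$z_i=\min\Big\{L,\ \big\lfloor\tfrac12(|y_i|-h)_+^2\big\rfloor\Big\}.$$
A pattern $a$ is *present in* $U\subseteq[p]$ if $\operatorname{supp}a\subseteq U$ and $z\ge a$ coordinatewise.

**Definition 4 (Pattern selector).** Start with $U_1=[p]$. In round $t=1,\dots,R$, put $\nu_t=Q^{t-R}$ and proceed as follows.

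1. Mark each pattern $a$ independently with probability $1-e^{-\nu_t\rho_a}$.
2. Say that a pattern *fires* if it is marked and present in $U_t$. Obtain $U_{t+1}$ from $U_t$ by deleting the supports of all patterns that fire.

Return $\hat\beta=y_{\hat S}$, where $\hat S=([p]\setminus U_{R+1})\cup\{i:z_i=L\}$.

**Theorem 1.** For every $\mathcal F$ and every certificate of value $\Lambda\le kL$, the pattern selector satisfies
$$\sqrt{\operatorname{Risk}(\hat\beta)}\le\sqrt{2\Lambda}+(h+C)\sqrt k,\qquad h^2=2\log(DRL^2)+\frac{4DL}{R}.$$
Given the rates, it uses $O(RD(pL)^D)$ operations. In particular, an optimal certificate and $R=DL$ give
$$\sqrt{\operatorname{Risk}(\hat\beta)}\le\sqrt{2\Lambda_D}+C\sqrt{k\log(DL)}.$$

**Remark 1.** The main difficulty is that a strong true coordinate can pull many null coordinates into significant patterns. The rates are chosen so that such mixed patterns fire much less often than their true parts. Raising $\nu_t$ gradually then removes the true coordinates before they cause many false selections.

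## 4 Minimax lower bounds

Both lower bounds use one prior, built from an optimal solution of (1).

**Lemma 2.** Let $h\ge3$. There are random vectors $\beta\in\Theta(\mathcal F)$, $\xi\sim\mathcal N(0,I_p)$ and $Y$ with the following properties, where $S=\operatorname{supp}\beta$.

(i) The vectors $\beta$ and $\xi$ are independent, and $Y=\xi$ outside $S$. Moreover, $\mathbf E\beta=0$, $\|\beta\|_2^2\le2kL$, and
$$(\mathbf E\|\beta\|_2^2)^{1/2}\ge\sqrt{2\Lambda_D}-2h\sqrt k.$$

(ii) Every estimator satisfies $\operatorname{Risk}(\hat\beta)\ge(1-ke^{-h^2/2})\,\mathbf E\|\hat\beta(Y)-\beta\|_2^2$.

(iii) Let $\xi'$ be an independent copy of $\xi$. For $1\le|A|\le D$ and measurable $\phi\ge0$,
$$\mathbf E\big[\mathbf 1\{A\subseteq S\}\,\phi(\xi,Y_A)\big]\le e^{-h^2|A|}\,\mathbf E\,\phi(\xi,\xi'_A).\tag{3}$$

Inequality (3) implies that a function of low degree hardly changes when the signal is inserted.

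**Theorem 2.** For every $\mathcal F$, every estimator of coordinate degree at most $D$ satisfies
$$\sqrt{\operatorname{Risk}(\hat\beta)}\ge\sqrt{2\Lambda_D}-C\sqrt{k\log(kDL)}.$$

Since $\Lambda_D\le kL$, squaring the bounds in Theorems 1 and 2 gives the following.

**Corollary 1.** Let $p\to\infty$ with $k,D=p^{o(1)}$. For any sequence of families, the pattern selector has risk at most $2\Lambda_D+o(k\log p)$. Every estimator of coordinate degree at most $D$ has risk at least $2\Lambda_D-o(k\log p)$. If $\Lambda_D/(k\log(kDL))\to\infty$, both bounds are $(2+o(1))\Lambda_D$.

The pattern selector has the running time associated with degree $D$, but need not have that degree itself. For circuits, the upper and lower bounds hold within the same class.

**Theorem 3.** For any sequence of families with $k=p^{o(1)}$,
$$\lim_{c\to\infty}\ \limsup_{p\to\infty}\ \inf_{\hat\beta\in\mathcal C(c)}\frac{\operatorname{Risk}(\hat\beta)}{k\log p}\;=\;2\lim_{D\to\infty}\ \limsup_{p\to\infty}\ \frac{\Lambda_D}{k\log p}.$$

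## 5 General design

Now let $y=X\beta+\xi$, with $X\in\mathbb R^{n\times p}$ and $\xi\sim\mathcal N(0,\sigma^2I_n)$. Fix a certificate of value $\Lambda$.

**Condition 1 (Local normalization).** We have $\|X_A\|_{op}\le\sqrt n$ whenever $A$ is a singleton or the support of a pattern with $\lambda_a>0$.

**Condition 2 (Restricted eigenvalue).** For some $\vartheta>0$, we have $\|Xv\|_2\ge\vartheta\sqrt n\|v\|_2$ whenever $\|v\|_1\le7\sqrt k\|v\|_2$.

Condition 1 involves at most $D$ columns at a time. Condition 2 is the strong RE condition of [4].

**Theorem 4.** Assume Conditions 1 and 2, with $\sigma$ and $\vartheta$ known. For each $J\ge1$ there is an estimator, obtained by solving $J$ convex programs of size polynomial in $n$ and $(pL)^D$, such that
$$\mathbf E\|\hat\beta-\beta\|_2^2\le4^{-J}\|\beta\|_2^2+\frac{C\sigma^2(k+\Lambda)}{n\vartheta^4}\qquad\text{for all }\beta\in\Theta(\mathcal F).$$

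**Remark 2.** There is no restriction on $k$, and one may take $\Lambda=\Lambda_D$. Orthogonal designs satisfy both conditions, so the lower bounds of Section 4 apply to the worst case over this class of designs.

## 6 Double sparsity and beyond

View $\beta$ as an $m\times d$ matrix whose rows are the groups. Let $\mathcal F_2$ consist of the supports with $s$ active rows and $s_0$ entries in each, so that $k=ss_0$.

**Corollary 2.** For $D\le s_0$, put $t_D=\log(d/s_0)+D^{-1}\log(m/s)$. For every $\eta\in(0,1)$,
$$k(t_D-1)\le\Lambda_D(\mathcal F_2)\le\frac{k}{1-\eta}\big(t_D+2+\log(1+1/\eta)\big).$$
For the larger class of [6, 20], with at most $s$ active rows and $ss_0$ entries in total, twice the upper bound is valid.

For $D=s_0$, Condition 1 is the sparse group normalization of [20]. Theorem 4 then gives the rate $ss_0\log(ed/s_0)+s\log(em/s)$ of that paper, although with a larger RE cone and a higher computational cost. For smaller $D$, the corollary describes the tradeoff between degree and risk.

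Now take $d=m$, and require in addition that the support lie in $s$ columns. Call the resulting family $\mathcal F_3$. It describes sparse interactions between two sets of variables when only $s$ variables in each set are active.

**Corollary 3.** Let $s_0\to\infty$, $s_0=s^{o(1)}$ and $s=m^{o(1)}$. Fix $\alpha\in(0,1)$. The following hold over $\Theta(\mathcal F_3)$.

(i) The unrestricted minimax risk is $o(k\log m)$.

(ii) Every estimator of coordinate degree at most $s^{1-\alpha}$ has risk at least $(2-o(1))k\log m$. So does every estimator in $\mathcal C(c)$, for each fixed $c$.

(iii) For each fixed $\varepsilon>0$, risk $(2+\varepsilon)k\log m$ is attained for large $m$ by a polynomial-time estimator that ignores the column constraint.

Sparsity alone gives risk about $4k\log m$ here. The row grouping halves this figure. The column grouping reduces the minimax risk by an unbounded further factor, but neither restricted class can use it.

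## 7 Discussion

A single linear program supplies both an estimator and its obstruction, for every sparsity structure. The results have three limitations.

- The lower bounds concern the two classes of Section 2.1. We do not prove them for all polynomial-time algorithms.
- The upper bounds hold for all $k$, but the lower bounds match them only for $k=p^{o(1)}$. For larger $k$, methods that average many weak coordinates become relevant, and we do not expect the same formula in general.
- Finding an optimal certificate may be expensive. It is done once, before any data are seen. The explicit certificates of Lemma 1 suffice for Section 6.

Adaptation over many families at once, and exact constants for correlated designs, are natural next questions.

## Appendix: Technical proofs

We use the bound $\mathbf P(|\xi_i|\ge x)\le e^{-x^2/2}$ for standard Gaussian variables throughout.

### A.1 Proof of Lemma 1

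(i) Some coordinate belongs to $S$ with probability at least $1/p$, so $t\le L$. The law of $w=\lfloor t\rfloor\mathbf 1_S$ is therefore feasible in (1).

(ii) This is a dual form of the exponential averaging argument in [4, 20]. Put
$$t=\log(|\mathcal G|/\ell)+D\log(1+1/\eta),\qquad b=\frac1{(1-\eta)r},$$
and define
$$\tau=b\ell t,\qquad\lambda_a=b\,\#\{G\in\mathcal G:G\supseteq\operatorname{supp}a\}\,e^{(1-\eta)|a|-t}.$$
For $w\in\mathcal W$, a covering subfamily $\mathcal G'$ gives $r|w|\le\sum_{G\in\mathcal G'}|w_G|$. Each nonzero $w_G$ is a pattern with $w_G\preceq w$. Applying $x\le t+e^{x-t}$ to $x=(1-\eta)|w_G|$ for these $G$ proves (2).

Since $\sum_{j\ge0}e^{-\eta j}\le1+1/\eta$, we also have
$$\sum_a\lambda_ae^{-|a|}\le b|\mathcal G|(1+1/\eta)^De^{-t}=b\ell.$$
The value is thus at most $b\ell(t+1)$. ∎

### A.2 Proof of Theorem 1

Fix $\beta\in\Theta(\mathcal F)$ and let $S=\operatorname{supp}\beta$. Let $P(V)$ be the sum of $\rho_a$ over the patterns present in $V$, and put $P_t=P(S\cap U_t)$.

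**Step 1: the rates.** We have $\lambda_a\le\rho_a$ and $\rho_0\le\Lambda\le kL$. Moreover,
$$\sum_{a\ne0}\rho_a\le2^D\sum_a\lambda_a\le2^De^{DL}kL\le kQ^R.\tag{4}$$
Let $a$ be a pattern or zero. Let $b$ range over the nonzero vectors, with support disjoint from that of $a$, for which $a+b$ is a pattern. Exchanging sums gives
$$\sum_b\|b\|_0\,\delta^{\|b\|_0}e^{-|b|}\rho_{a+b}=\sum_{a'\succeq a}\lambda_{a'}e^{-(|a'|-|a|)}\sum_{B\subseteq\operatorname{supp}(a'-a)}|B|\delta^{|B|}\le eD\delta\,\rho_a,\tag{5}$$
because the inner sum is at most $D\delta(1+\delta)^{D-1}$ and $\delta\le1/D$.

**Step 2: surviving true coordinates.** Condition on $y_S$. For a fixed $V\subseteq S$, the probability that no pattern present in $V$ is marked in round $t$ equals $e^{-\nu_tP(V)}$. The set $S\cap U_{t+1}$ always has this property. A union bound over $V$ gives
$$\mathbf P(\nu_tP_{t+1}>x)\le2^ke^{-x},$$
and hence $\nu_t\mathbf EP_{t+1}\le k\log2+1\le2k$. Using (4) for $t=1$, we obtain
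$$\nu_t\,\mathbf EP_t\le2Qk\quad(1\le t\le R),\qquad\mathbf EP_{R+1}\le2k.\tag{6}$$

**Step 3: false selections.** For $i\notin S$ and $j\ge1$,
$$\mathbf P(z_i\ge j)\le\mathbf P(|\xi_i|\ge h+\sqrt{2j})\le\delta e^{-j}.$$
We show that this bound survives conditioning on the past.

Let $\mathcal H_t$ be generated by $y_S$, the sets $F_1,\dots,F_{t-1}$ of patterns fired in earlier rounds, and the values $y_i$ for $i\notin U_t$. The sets $F_u$ determine $U_1,\dots,U_t$. Given $y$, a specified sequence $F_1,\dots,F_{t-1}$ has probability
$$\prod_{u<t}\Bigg[\prod_{a\in F_u}\mathbf 1\{a\text{ present in }U_u\}\big(1-e^{-\nu_u\rho_a}\big)\prod_{\substack{a\notin F_u\\ a\text{ present in }U_u}}e^{-\nu_u\rho_a}\Bigg].$$
The first inner product involves only coordinates outside $U_t$. The second is nonincreasing in every $|y_i|$. Given $\mathcal H_t$, the vector $(|y_i|)_{i\in U_t\setminus S}$ therefore has a nonincreasing density with respect to its original product law.

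Under a product law, an increasing function and a decreasing function are negatively correlated (Harris's inequality [10]). Consequently, for every pattern $b$ supported in $U_t\setminus S$,
$$\mathbf P(z\ge b\mid\mathcal H_t)\le\delta^{\|b\|_0}e^{-|b|}.$$

Split each pattern supported in $U_t$ as $a+b$, with $a$ supported on $S$ and $b$ outside $S$. It fires only if $z\ge a$, $z\ge b$ and it is marked. The mark has probability at most $\nu_t\rho_{a+b}$. By (5), the conditional expected number of null coordinates deleted in round $t$ is at most $eD\delta\,\nu_t(P_t+\rho_0)$. By (6), their total number $Z$ satisfies
$$\mathbf EZ\le eD\delta R\,(2Qk+kL)\le2ek/L.$$
A null coordinate with $z_i=L$ has $\xi_i^2\ge2L$. Therefore
$$\mathbf E\|\xi_{\hat S\setminus S}\|_2^2\le2L\,\mathbf EZ+p\,\mathbf E\big[\xi_1^2\mathbf 1\{\xi_1^2\ge2L\}\big]\le4ek+p(2L+2)e^{-L}\le Ck.\tag{7}$$

**Step 4: missed coordinates.** The vector $w=z_{S\cap U_{R+1}}$ belongs to $\mathcal W$, and every pattern $a\preceq w$ is present in $S\cap U_{R+1}$. By (2) and (6),
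$$\mathbf E|w|\le\tau+\mathbf EP_{R+1}\le\Lambda+2k.$$
For $i\in S\setminus\hat S$ we have $z_i<L$, so $|y_i|\le h+\sqrt2+\sqrt{2w_i}$. It follows that
$$\big(\mathbf E\|y_{S\setminus\hat S}\|_2^2\big)^{1/2}\le\sqrt{2\Lambda}+(h+\sqrt2+2)\sqrt k.\tag{8}$$
Finally, $\hat\beta-\beta=\xi_{\hat S\setminus S}+\xi_S-y_{S\setminus\hat S}$. Minkowski's inequality, (7) and (8) prove the risk bound. Each round inspects at most $(pL)^D$ patterns of size at most $D$, which gives the operation count. ∎

### A.3 Proof of Lemma 2

Draw $w$ from an optimal law in (1), and set $\beta_i=\pm(\sqrt{2w_i}-2h)_+$ with independent uniform signs. For $i\in S$, let $Y_i-\beta_i$ be independent standard Gaussian variables conditioned to lie in $[-h,h]$. Draw $\xi$ independently of all these variables, and put $Y_i=\xi_i$ for $i\notin S$.

Property (i) follows from $\|\beta\|_2\ge\sqrt{2|w|}-2h\sqrt k$ and Minkowski's inequality. Given $\beta$, the vector $Y$ has the law of the observation conditioned on an event of probability at least $1-ke^{-h^2/2}$. This proves (ii).

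For (iii), suppose that $i\in S$ and $w_i=j$. Then $j>2h^2$. The density of $Y_i$ is at most $2/\sqrt{2\pi}$, and it vanishes outside $[-(\sqrt{2j}-h),\sqrt{2j}-h]$. Its ratio to the standard Gaussian density is therefore at most
$$2\exp\big(\tfrac12(\sqrt{2j}-h)^2\big)\le2e^{j-h\sqrt j}.$$
Given $w$, the coordinates of $Y_A$ are independent of each other and of $\xi$. Sum over the possible values $a$ of $w_A$, using $\pi(a\preceq w)\le e^{-|a|}$. This proves (3) with the factor
$$\Big(2\sum_{j>2h^2}e^{-h\sqrt j}\Big)^{|A|}.$$
Comparison with an integral bounds the base by $2(1+2\sqrt2+2/h^2)e^{-\sqrt2h^2}$. For $h\ge3$ this is at most $e^{-h^2}$. ∎

### A.4 Proof of Theorem 2

Here and in A.5, $\xi^B$ denotes $\xi$ with its coordinates in $B$ replaced by those of a second vector, either $Y$ or $\xi'$.

Write $f=\hat\beta$ and $F^2=\mathbf E\|f(\xi)\|_2^2$. We may assume $F<\infty$, because $0\in\Theta(\mathcal F)$. Define the mixed differences
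$$\Delta_Af=\sum_{B\subseteq A}(-1)^{|A\setminus B|}f(\xi^B).$$
They vanish when $|A|>D$.

Let $f=\sum_Uf^{=U}$ be the orthogonal Hoeffding decomposition under the Gaussian law. With second vector $\xi'$, orthogonality gives
$$\mathbf E\|\Delta_Af\|_2^2=2^{|A|}\sum_{U\supseteq A}\mathbf E\|f^{=U}\|_2^2.$$
Hence $f^{=U}=0$ for $|U|>D$, and
$$\sum_{|A|=j}\mathbf E\|\Delta_Af\|_2^2\le(2D)^jF^2.\tag{9}$$

Apply Lemma 2 with $h^2=2\log(100kDL)$, and put $\eta^2=2kDe^{-h^2}$. With second vector $Y$, Möbius inversion gives
$$f(Y)-f(\xi)=\sum_{j=1}^D\ \sum_{A\subseteq S,\,|A|=j}\Delta_Af.$$
The $j$-th inner sum has at most $k^j$ terms. By Cauchy–Schwarz, (3) and (9), its mean squared norm is at most
$$k^je^{-h^2j}(2D)^jF^2=\eta^{2j}F^2.$$
Since $\eta\le1/2$, we conclude that $(\mathbf E\|f(Y)-f(\xi)\|_2^2)^{1/2}\le2\eta F$.

Put $T^2=\mathbf E\|\beta\|_2^2$. As $\beta$ is centered and independent of $\xi$, we have $\mathbf E\|f(\xi)-\beta\|_2^2=F^2+T^2$. Therefore
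$$\big(\mathbf E\|f(Y)-\beta\|_2^2\big)^{1/2}\ge\sqrt{F^2+T^2}-2\eta F\ge\sqrt{1-4\eta^2}\;T,$$
where the last step is Cauchy–Schwarz. Both $4\eta^2$ and $ke^{-h^2/2}$ are at most $1/(100L)$, and $T^2\le2kL$. Lemma 2(ii) now gives $\sqrt{\operatorname{Risk}(\hat\beta)}\ge T-\sqrt k$. Lemma 2(i) completes the proof. ∎

### A.5 Proof of Theorem 3

We use a standard consequence of Håstad's switching lemma [11]. For fixed $c,\alpha,b>0$, there is a constant $t$ with the following property for large $p$. Take a circuit of size $p^c$ and depth $c$ on $p$ bits. Leave each bit free independently with probability $p^{-\alpha}$, and fix the others uniformly. Then, with probability at least $1-p^{-b}$, the restricted function depends on at most $t$ bits.

To obtain this, restrict one layer at a time with density $p^{-\alpha/c}$. A gate whose inputs are decision trees of depth $t_0$ becomes such a tree, except with probability at most $(5t_0p^{-\alpha/c})^{t_0}$. Choose the constant $t_0$ large enough for a union bound over the gates, and take $t=2^{t_0}$.

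For a Boolean function $g$, call a nonempty set $A$ *essential* if the map $B\mapsto g(\xi^B)$, defined on subsets of $A$, depends on every element of $A$. Let $K(g)$ be the number of essential sets of size at most $D$ when the second vector is $\xi'$. We always have $K(g)\le p^D$.

**Lemma 3.** Fix $c,D,\varepsilon,b>0$. For large $p$, every $g$ computed by a circuit as in Definition 2 satisfies $\mathbf P(K(g)>p^\varepsilon)\le p^{-b}$.

*Proof.* Let $V$ contain each coordinate independently with probability $q=p^{-\varepsilon/(2D)}$. Condition on the unordered pairs $\{\xi_i,\xi_i'\}$. Their orderings are independent uniform bits, and each circuit input becomes a constant or a literal. The map $B\mapsto g(\xi^B)$ on subsets of $V$ is thus a random restriction of a Boolean circuit.

Except with probability $p^{-b-\varepsilon}$, this map depends on at most $t$ coordinates, for a constant $t$. In that case $V$ contains at most $2^t$ essential sets.

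Now fix $\xi,\xi'$ with $K=K(g)>p^\varepsilon$. The number of these $K$ sets that lie in $V$ is at most $K$ and has mean at least $q^DK$. With probability at least $q^D/2$, it is therefore at least $q^DK/2\ge p^{\varepsilon/2}/2$. For large $p$ this exceeds $2^t$. Hence
$$\mathbf P(K>p^\varepsilon)\le2q^{-D}p^{-b-\varepsilon}\le p^{-b}.\qquad∎$$

**Step 1: upper bound.** Fix $D$ and $R$. Once the marks are fixed, each round of the pattern selector is a circuit of constant depth and size $O(D(pL)^D)$ in the inputs $\mathbf 1\{z_i\ge j\}$. Every selected coordinate has $|y_i|\ge1$. So the estimator belongs to $\mathcal C(c)$ for some $c=c(D,R)$. In Theorem 1 we have $h^2/\log p\to8D/R$. Letting $R\to\infty$ and then $D\to\infty$ proves the inequality "$\le$".

**Step 2: every gate sees few planted coordinates.** This step adapts Rossman's bottleneck argument [24]. Fix $c$ and an even $D$, and put $\gamma=(2c+8)/D$. Apply Lemma 2 with $h^2=\gamma\log p$, and Lemma 3 with $\varepsilon=\min(\gamma,1)/2$ and $b=D+3$.

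Fix a circuit as in Definition 2, and replace each AND or OR gate by a chain of binary gates. There are at most $p^c$ nodes. Each node computes a function that still has a circuit of size $p^c$ and depth $c$.

For a node $g$, let $I(g)$ be the set of elements on which $B\mapsto g(\xi^B)$ depends, where $B\subseteq S$ and the second vector is $Y$. If $I(g)$ is nonempty, it is essential. Inputs have $|I(g)|\le1$, and a node with children $g_1,g_2$ has $I(g)\subseteq I(g_1)\cup I(g_2)$.

Let $\mathcal B$ be the event that some node has $|I(g)|>D/2$. On $\mathcal B$, the first such node in topological order has $|I(g)|\le D$. By (3) and Lemma 3,
$$\mathbf P(\mathcal B)\le\sum_gp^{-\gamma D/2}\,\mathbf EK(g)\le p^c\,p^{-c-4}(p^\varepsilon+1)\le p^{-3}.$$

**Step 3: true coordinates are rarely selected.** Let $g_i$ be the output for coordinate $i$, and put $q_i=\mathbf P(g_i(\xi)=1)$. We have $g_i(Y)=g_i(\xi^{I(g_i)})$. Consider the event $\{i\in S,\ g_i(Y)=1\}\setminus\mathcal B$.

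The part of this event with $I(g_i)=\emptyset$ has probability at most $p^{-\gamma}q_i$, by (3) with $A=\{i\}$. By (3) again, the remaining part has probability at most
$$p^{-\gamma}\sum_{1\le|A|\le D}\mathbf P\big(A\text{ essential for }g_i,\ g_i(\xi^A)=1\big),$$
now with second vector $\xi'$. Exchanging $\xi_A$ and $\xi'_A$ preserves their law and preserves whether $A$ is essential. The sum therefore equals $\mathbf E[K(g_i)g_i(\xi)]$, which is at most $p^\varepsilon q_i+p^{-3}$.

Writing $\hat S$ for the set selected on input $Y$, we obtain
$$\mathbf P(\hat S\cap S\ne\emptyset)\le2p^{-\gamma/2}\sum_iq_i+2p^{-2}.\tag{10}$$
This inequality is linear, so it also holds for randomized circuits.

**Step 4: lower bound.** Let $\hat\beta\in\mathcal C(c)$. Since $\Lambda_D\le kL$, we may assume that its risk is at most $2kL$. Its risk at zero then gives $\sum_iq_i\le2kL=p^{o(1)}$, so the probability in (10) tends to zero.

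Unselected coordinates have $|\hat\beta_i|<1$. Hence
$$\|\hat\beta(Y)-\beta\|_2\ge\|\beta\|_2-\sqrt k-\sqrt{2kL}\;\mathbf 1\{\hat S\cap S\ne\emptyset\}.$$
Also $ke^{-h^2/2}\to0$. Lemma 2 and Minkowski's inequality give, uniformly over $\mathcal C(c)$,
$$\sqrt{\operatorname{Risk}(\hat\beta)}\ge\sqrt{2\Lambda_D}-\big(2\sqrt\gamma+o(1)\big)\sqrt{k\log p}.\tag{11}$$
For fixed $c$, we have $\gamma\to0$ as $D\to\infty$. This proves the inequality "$\ge$". ∎

### A.6 Proof of Theorem 4

After rescaling, we may assume that $\sigma=1$ and that the factor $\sqrt n$ is absent from both conditions.

**Step 1: an envelope norm.** Define the even convex function
$$\Psi(g)=8k+8\tau+8\sum_a\lambda_a\exp\Big(\tfrac14\|g_{\operatorname{supp}a}\|_2^2-2|a|\Big)+\sum_i(g_i^2-8L)_+.$$
For $S\in\mathcal F$, apply (2) to $w_i=\min\{L,\lfloor g_i^2/8\rfloor\}\mathbf 1\{i\in S\}$. Every exponential with $a\preceq w$ is at least one, so $\|g_S\|_2^2\le\Psi(g)$.

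Let $\zeta=X^\top\xi$. If $\lambda_a>0$, Condition 1 gives
$$\mathbf E\exp\big(\tfrac14\|\zeta_{\operatorname{supp}a}\|_2^2\big)\le2^{\|a\|_0/2}\le e^{|a|}.$$
Thus $\mathbf E\Psi(\zeta)\le8k+8\Lambda+2pe^{-4L}\le M$, where $M=9(k+\Lambda)$. Define the norm
$$N(v)=\max\Big\{\frac{\|v\|_1}{\sqrt k},\ \sup_{\Psi(g)\le2M}\frac{\langle g,v\rangle}{\sqrt{2M}}\Big\}.$$
It plays the role of the envelope function in [4, 20], and it satisfies $N(v)\le\|v\|_2$ on $\Theta(\mathcal F)$.

By Markov's inequality, the dual norm satisfies $N^*(\zeta)\le\sqrt{2M}$ with probability at least $1/2$. The second moment of a norm of a centered Gaussian vector is at most a constant times its squared median [17, Section 3.1]. Hence $\mathbf EN^*(\zeta)^2\le CM$.

**Step 2: the estimator.** We combine data fission [19] with iterative support detection [27]. Put $\sigma_j^2=2^{J-j+1}$ for $1\le j\le J$. Since $\sum_j\sigma_j^{-2}\le1$, the matrix $\operatorname{diag}(\sigma_j^2)-\mathbf 1\mathbf 1^\top$ is positive semidefinite. Add Gaussian noise with this covariance to $J$ copies of each entry of $y$. This produces independent observations $y^j=X\beta+\sigma_j\xi^j$, with each $\xi^j$ standard Gaussian.

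Start with $T_0=\emptyset$. For $j=1,\dots,J$, compute
$$\beta^j\in\arg\min_b\ \|y^j-Xb\|_2^2+\frac{\vartheta^2}{18}N\big(b_{T_{j-1}^c}\big)^2,$$
and let $T_j$ index $k$ entries of $\beta^j$ that are largest in absolute value. The objective is coercive by Condition 2. Return $\hat\beta=\beta^J$.

**Step 3: contraction.** Fix $j$, and write
$$T=T_{j-1},\quad u=\beta^j-\beta,\quad r=\|\beta_{T^c}\|_2,\quad x=N(u_{T^c}),$$
$$W=\sigma_j\max\big\{\|X_T^\top\xi^j\|_2,\ N^*(X^\top\xi^j)\big\}.$$
As $T$ is independent of $\xi^j$, we have $\mathbf EW^2\le C\sigma_j^2M$.

Compare the objective at $\beta^j$ and at $\beta$. Using $N(\beta_{T^c})\le r$ and $x^2\le2N(\beta^j_{T^c})^2+2r^2$, we obtain
$$V^2:=\frac{\|Xu\|_2^2}{\vartheta^2}+\frac{x^2}{36}\le\frac{r^2}9+\frac{2W(\|u\|_2+x)}{\vartheta^2}.$$
If $u$ lies in the cone of Condition 2, then $\|u\|_2\le V$. Otherwise,
$$7\sqrt k\|u\|_2<\|u\|_1\le\sqrt k\,(\|u\|_2+x),$$
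so again $\|u\|_2\le x/6\le V$. It follows that $V^2\le r^2/9+14WV/\vartheta^2$, and therefore
$$\|u\|_2^2\le r^2/8+500\,W^2/\vartheta^4.$$

Let $S=\operatorname{supp}\beta$. Since $|S\setminus T_j|\le|T_j\setminus S|$, the choice of $T_j$ gives
$$\|\beta_{T_j^c}\|_2\le\|u_{S\setminus T_j}\|_2+\|u_{T_j\setminus S}\|_2\le\sqrt2\|u\|_2.$$
Put $e_j=\mathbf E\|\beta^j-\beta\|_2^2$ and $e_0=\|\beta\|_2^2$. We have shown that
$$e_j\le e_{j-1}/4+C\sigma_j^2M/\vartheta^4.$$
The theorem follows because $\sum_j4^{j-J}\sigma_j^2\le4$. ∎

### A.7 Proof of Corollary 2

For a uniformly random $S\in\mathcal F_2$ and $1\le|A|\le D$,
$$\mathbf P(A\subseteq S)\le(s/m)(s_0/d)^{|A|}\le e^{-t_D|A|}.$$
Lemma 1(i) gives the lower bound.

For the upper bound, let $\mathcal G$ consist of all $D$-subsets of single rows. Apply Lemma 1(ii) with $\ell=s\binom{s_0}D$ and $r=\binom{s_0-1}{D-1}$. Here $\ell/r=k/D$ and $|\mathcal G|/\ell\le(m/s)(ed/s_0)^D$.

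As observed in [20], a support in the larger class is covered by at most $2s$ sets of size $s_0$, each within one row. For that class, replace $\ell$ by $\min\{2\ell,|\mathcal G|\}$. ∎

### A.8 Proof of Corollary 3

We have $\log|\mathcal F_3|\le2s\log m+k\log s=o(k\log m)$, so least squares proves (i). Since $\mathcal F_3\subseteq\mathcal F_2$, part (iii) follows from Theorem 1 and the explicit certificate of Corollary 2, with $D$ a large constant and $\eta$ a small constant.

For (ii), let $D=\lfloor s^{1-\alpha}\rfloor$ and fix $\varepsilon>0$. Form a bipartite graph on $s+s$ vertices by letting each row choose $s_0$ columns uniformly and independently. Any specified $j$ edges appear with probability at most $(s_0/s)^j$. For large $s$, the probability that some $v\le D$ vertices span at least $(1+\varepsilon)v$ edges is therefore at most
$$\sum_{v\le D}\Big[\frac{2es}v\Big(\frac{evs_0}s\Big)^{1+\varepsilon}\Big]^v=o(1),$$
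because the bracket is at most $s^{-\alpha\varepsilon+o(1)}$. Fix a graph with no such vertex set, and embed its rows and columns uniformly at random in the matrix. Let $S\in\mathcal F_3$ be the resulting edge set.

Suppose that $A$ has at most $D$ entries and meets $v$ rows and columns in total. Then $\mathbf P(A\subseteq S)\le(s/m)^v$, and this probability is zero unless $v\ge|A|/(1+\varepsilon)$. Lemma 1(i) gives
$$\Lambda_D\ge k\Big(\frac{\log(m/s)}{1+\varepsilon}-1\Big).$$
As $\varepsilon$ is arbitrary, $\Lambda_D\ge(1-o(1))k\log m$. By monotonicity, the same bound holds for every smaller degree. Since $\log(kDL)=o(\log m)$, Theorem 2 and (11) prove (ii). ∎
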